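\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\LG}{\mathcal L_G}\newcommand{\coroot}{\mathcal Q^\vee}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega^\vee}\newcommand{\bD}{\mathbf D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal generating varieties for affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a simple, simply-connected compact Lie group of rank $r$, with Coxeter number $h$ and highest root $\theta=\sum a_i\al_i$. The affine Grassmannian $\LG$ is a projective ind-variety homotopy equivalent to $\Omega G$, with one Schubert variety $X_\la$ for each $\la$ in the coroot lattice $\coroot$. A \emph{generating variety} is a projective subvariety whose integral homology generates the Pontrjagin ring $H_*\LG$.

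Bott \cite{bott} found homogeneous generating varieties in every type. Mitchell \cite{mi} showed that the minuscule ones are Schubert varieties, and Hopkins \cite{ho} considered a smaller, singular one in type $C$. Littig and Mitchell \cite{lm} proved that the Schubert variety $X_{-\theta^\vee}$ generates in every type. They proved more: it is a \emph{geometric} generating variety. This means that for each $n$, the $n$-fold loop multiplication maps $X^n$ onto a Schubert variety of dimension $n\dim X$, and is surjective on homology.

In this paper we find all Schubert generating varieties, all the geometric ones, and the least dimension of a generating variety. The first answer involves a few \emph{critical} elements of $\coroot$. Each indexes a Schubert variety of dimension $h-1$ and carries a weight. In Bourbaki's notation they are:
\[
\begin{array}{l|l|c}
\text{type}&\text{critical elements}&\text{weight}\\ \hline
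A,D,E&\al_i^\vee\quad(1\le i\le r)&a_i\\
B_n\ (n\ge3)&2\ep_1,\quad \ep_2-\ep_1&1\\
C_n\ (n\ge2)&-\ep_2,\quad \ep_i-\ep_{i+2}\ (1\le i\le n-2),\quad \ep_{n-1}+\ep_n&1\\
F_4&\om_3-2\om_1,\quad 2\om_1-\om_3+\om_4,\quad \om_1-\om_4&1\\
G_2&\om_1,\quad\om_2-\om_1&1
\end{array}
\]

\begin{theorem}\label{A}
A Schubert variety $X$, or a finite union of Schubert varieties, generates $H_*\LG$ if and only if the weights of the critical $\kappa$ with $X_\kappa\subset X$ have greatest common divisor $1$.
\end{theorem}

As observed in \cite{lm}, rational homology forces a generating variety to have dimension at least $h-1$. This bound is always attained, even by a smooth variety.

\begin{theorem}\label{B}
In every type, $\LG$ has a smooth connected generating variety of dimension $h-1$. The least dimension of a Schubert generating variety is also $h-1$, except in type $E_8$, where it is $h=30$.
\end{theorem}

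The following table compares $h-1$ with the dimensions of $X_{-\theta^\vee}$ and of the smallest of Bott's varieties.
\[
\begin{array}{l|ccccccccc}
&A_n&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
X_{-\theta^\vee}&2n&4n-4&2n&4n-6&22&34&58&16&6\\
\text{Bott}&n&2n-1&\binom{n+1}2&2n-2&16&27&57&15&5\\
h-1&n&2n-1&2n-1&2n-3&11&17&29&11&5
\end{array}
\]

For the geometric varieties we also need the Grassmannian $\LG^{ad}$ of the adjoint group, whose identity component is $\LG$.

\begin{theorem}\label{C}
Let $0\ne\la\in\coroot$.

a) $X_\la$ is a geometric generating variety if and only if $\la$ is antidominant.

b) The following are equivalent:
\begin{enumerate}
\item[(i)] for each $n$, the image of $H_*X_\la^n\to H_*\LG$ is the homology of a Schubert variety;
\item[(ii)] infinitely many powers of $[X_\la]$ are multiples of Schubert classes;
\item[(iii)] $X_\la=\sigma X_\mu$, where $X_\mu\subset\LG^{ad}$ is the Schubert variety of an antidominant coweight and $\sigma$ has length zero in the extended affine Weyl group.
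\end{enumerate}
\end{theorem}

The ``if'' part of (a) is contained in \cite{lm}, and the minuscule varieties fall under (b). Along the way we prove the conjecture of \cite[\S4.5]{lm} that the bundles $E_{\sigma,\la}$ are never products (Proposition~\ref{product}).

The ring $H_*\LG$ has been described by Yun and Zhu \cite{yz}, after inverting $2$ or $3$ in the non-simply-laced types. What we need is the position of the Schubert classes in its indecomposable quotient. In types $A$ and $C$ this can also be read from the symmetric function models of \cite{lam,lss}. Our method is to show that certain smooth Schubert varieties are equivariantly decomposable, and to propagate this fact by divided differences. The smooth varieties of Theorem~\ref{B} are images of complete intersections, as in the work of Hironaka, Kleiman and Koll\'ar--Voisin on smoothing cycles (see \cite{kv}). Their results give integer combinations of smooth varieties. We need a single connected variety that generates in all degrees at once, and we find it by a sieve.

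\section{Notation and Conventions}

We mostly follow \cite{lm}, where $\theta$ is called $\al_0$. Thus $\LG=\tilde G_\C/P$, where $\tilde G_\C=G_\C(\C[z^{\pm1}])$ and $P=G_\C(\C[z])$, and $\LG$ is identified with the group of based algebraic loops in $G$. The Iwahori subgroup consists of the $f\in P$ with $f(0)\in B^-$. The nodes of the finite and affine Dynkin diagrams form sets $S$ and $\tilde S=S\cup\{0\}$. We write $\theta^\vee=\sum a_i^\vee\al_i^\vee$ and $a_0^\vee=1$.

\bigskip\noindent\emph{Ascents.} The \emph{labels} of $\la\in\coroot$ are $y_i=\al_i(\la)$ for $i\in S$ and $y_0=1-\theta(\la)$. Then $s_i\la=\la-y_i\al_i^\vee$ and $s_0\la=\la+y_0\theta^\vee$. If $y_i>0$, we call $\la\to s_i\la$ an \emph{ascent}. In that case $X_\la$ is a divisor in $X_{s_i\la}$. We write $\la\preceq\mu$ if a chain of ascents leads from $\la$ to $\mu$. Always $0\preceq\mu$. The dimension of $X_\la$ is the \emph{length}
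\begin{equation}\label{length}
\ell(\la)=\sum_{\al>0}|\al(\la)|-\#\{\al>0:\al(\la)>0\}.
\end{equation}
Let $R^+$ be the set of coroots of positive long roots. The only ascent from $0$ leads to $\theta^\vee\in R^+$. An ascent from $\beta^\vee\in R^+$ stays in $R^+$ and lowers the height by one, with two exceptions:
\begin{equation}\label{exit}
\al_i^\vee\to-\al_i^\vee,\qquad\qquad\beta^\vee\to\theta^\vee+\beta^\vee\quad(\beta\perp\theta).
\end{equation}

For a connected subdiagram $J\subsetneq\tilde S$ containing $0$, let $Y_J$ be the orbit of the basepoint under the corresponding parahoric subgroup. It is a smooth Schubert variety, a flag variety of type $J/(J-\{0\})$; see \cite{bm}.

\bigskip\noindent\emph{Indecomposables.} Let $I\subset H_*\LG$ be the augmentation ideal and $Q=I/I^2=\bigoplus Q_e$, where $Q_e$ comes from $H_{2e}$. A subvariety $X$ generates if and only if $\tilde H_*X\to Q$ is onto. Let $x_\la$ be the image of $[X_\la]$ in $Q$. We use the following known results.

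\begin{enumerate}
\item[(K1)] \cite[\S\S4.4--4.5]{lm} Let $\sigma$ be a minimal coset representative in the affine Weyl group and let $\mu\in\coroot$ be antidominant. Then multiplication maps $X_\sigma\times X_\mu$ onto $X_{\sigma\mu}$, has degree one, and is onto in homology. (See also \cite{ma}.)
\item[(K2)] \cite{bott} For a coweight $\la$, define $b_\la:G/T\to\LG$ by $b_\la(gT)=z^\la gz^{-\la}g^{-1}$. If $\al_i$ is long, the image of $b_{\om_i*}$ generates $H_*\LG$. If $a_i=1$, the image of $b_{\om_i}$ is $Y_{\tilde S-\{i\}}$ \cite{mi}.
\item[(K3)] \cite[\S2.7]{ls1} $[X_{\theta^\vee}][X_\la]=\sum_{y_i(\la)>0}a_i^\vee[X_{s_i\la}]$. Hence
\begin{equation}\label{pieri}
\sum_{y_i(\la)>0}a_i^\vee\,x_{s_i\la}=0\qquad(\la\ne0).
\end{equation}
\item[(K4)] The ring $H_*\LG$ is commutative and torsion-free. Rationally it is a polynomial ring, with generators whose complex degrees are the exponents. In particular $Q_{h-1}$ has rank one. The Schubert structure constants are nonnegative (Peterson; see \cite{ls2}).
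\item[(K5)] $H_*\Omega Sp(n)=\Z[u_1,u_3,\dots,u_{2n-1}]$, and by Watanabe \cite{wa},
\[H_*\Omega F_4=\Z[u_1,u_2,u_3,u_5,u_7,u_{11}]/(u_1^2-2u_2,\ u_1u_2-3u_3).\]
Subscripts denote complex degrees.
\end{enumerate}

It follows that $Q_e=0$ for $e\ge h$ in the classical types. For $A$ and $B$ use (K2), and for $C$ use (K5). For $D_n$, the fibration $\Omega Spin(2n-1)\to\Omega Spin(2n)\to\Omega S^{2n-1}$ adds a single generator, of complex degree $n-1$, to those of type $B_{n-1}$.

\bigskip\noindent\emph{The Levi orbit.} Let $M=G_\C\,z^{\theta^\vee}P/P$. It is the adjoint variety, and is a translate of the image of $b_{\theta^\vee}$. Its Schubert varieties are $M_\la=M\cap X_\la$ for $\la\in\pm R^+$, of dimension $\ell(\la)-1$. Let $m_\la$ be the image of $[M_\la]$ in $Q$, for $\la\ne\theta^\vee$. Outside types $A$ and $C$ we have $\theta^\vee=\om_t$, where $t$ is the node adjacent to $0$, so $M$ generates by (K2).

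By \cite[\S5]{lm}, $X_\la$ is the Thom space of the hyperplane bundle on $M_\la$. The class of the zero section is therefore given by the Chevalley formula on $M$ (compare \cite{ju}):
\begin{equation}\label{chev}
m_{\beta^\vee}=\sum|\beta(\al^\vee)|\,x_{s_\al\beta^\vee},
\end{equation}
summed over the positive roots $\al$ with $\ell(s_\al\beta^\vee)=\ell(\beta^\vee)-1$.

\section{Decomposable Schubert classes}

Let $R=H_T^*(pt)$, graded so that $H^{2j}_T$ has degree $-j$. The equivariant homology $H^T_*\LG$ is a commutative $R$-algebra, free on the classes $[X_\la]_T$, and it reduces to $H_*\LG$ modulo the augmentation ideal of $R$. Let $I_T$ be the kernel of the push-forward $H^T_*\LG\to R$.

We recall the action of the affine Weyl group by left translation \cite{ku,lam}. Elements of $W$ act by ring automorphisms, and $\mu\in\coroot$ acts by multiplication by the class $[z^\mu]$ of a fixed point. The operators $\partial_i=(1-s_i)/\al_i$ and $\partial_0=(1-s_0)/\theta$ preserve $H_*^T\LG$. If $\la\to s_i\la$ is an ascent, then $\partial_i[X_\la]_T=\pm[X_{s_i\la}]_T$. If moreover $i\in S$ and $\la\in\pm R^+$, then $\partial_i[M_\la]_T=\pm[M_{s_i\la}]_T$.

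\begin{lemma}\label{stable}
$I_T^2$ is stable under every $\partial_i$.
\end{lemma}

\begin{proof}
The ideal $I_T$ is stable under each $s_i$, hence under each $\partial_i$. For $i\in S$ we have $\partial_i(xy)=\partial_i(x)y+s_i(x)\partial_i(y)$. Since $s_0=[z^{\theta^\vee}]s_\theta$, we have $\partial_0(xy)=\partial_0(x)y+s_0(x)\partial_\theta(y)$, where $\partial_\theta=(1-s_\theta)/\theta$. The operator $\partial_\theta$ is $W$-conjugate to some $\partial_j$ with $j\in S$, so it also preserves $I_T$.
\end{proof}

\begin{lemma}\label{nak}
Let $K\subset G$ be a connected simple subgroup of classical type normalized by $T$, with Coxeter number $h(K)$. Let $Y\subset\LG$ be a smooth connected $T$-stable projective variety contained in $z^\mu\,\Omega_0K$ for some $\mu\in\coroot$. If $\dim Y\ge h(K)$, then $[Y]_T\in I_T^2$.
\end{lemma}

\begin{proof}
Here $\Omega_0K$ is the identity component of the loop group, on which $T$ acts by conjugation. Let $I'$ be the augmentation ideal of $H^T_*\Omega_0K$, and let $X$ be the variety $X_{-\theta^\vee}$ of the simply-connected cover of $K$. By (K1), the $n$-fold multiplication maps $H_*X^n$ onto the homology of the $n$th term of an exhaustive chain of Schubert varieties. The corresponding equivariant homology groups are finite free graded $R$-modules, so the same is true equivariantly, by Nakayama's lemma.

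Thus $H^T_*\Omega_0K$ is a finitely generated $R$-algebra, and $I'/I'^2$ is a finitely generated graded $R$-module. Its reduction is the group $Q$ of $K$, which vanishes in degrees $\ge h(K)$. Since $R$ is nonpositively graded, Nakayama's lemma shows that $I'/I'^2$ vanishes in these degrees too. Hence $[z^{-\mu}Y]_T\in I'^2$. Now apply the ring map induced by $\Omega_0K\to\Omega G$, and multiply by $[z^\mu]$.
\end{proof}

\begin{proposition}\label{vanish}
a) Suppose $J$ has classical type and $Y_J=X_\mu$ has dimension at least $h(J)$. Then $x_\la=0$ for all $\la\succeq\mu$.

b) Suppose $M_\mu$ is the orbit of $z^{\theta^\vee}$ under a subgroup $K$ as in Lemma~\ref{nak}, and $\dim M_\mu\ge h(K)$. Then $m_\la=0$ for every $\la$ reached from $\mu$ by ascents $s_i$ with $i\in S$.
\end{proposition}

\begin{proof}
In (a), let $K$ be the subgroup with simple roots $-\theta$ and $\al_j$, $j\in J-\{0\}$. The variety $Y_J$ is the orbit of the basepoint under the group generated by the copies of $SU(2)$ at the nodes of $J$. These consist of loops in $K$, so $Y_J\subset\Omega_0K$. In (b), $M_\mu=\{kz^{\theta^\vee}k^{-1}:k\in K\}\subset z^{\theta^\vee}\Omega_0K$. In both cases apply Lemma~\ref{nak}, then Lemma~\ref{stable}, and then forget the torus action.
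\end{proof}

\section{The Schubert generating varieties}

In each type we prove that
\begin{equation}\label{top}
\begin{array}{c}Q_{h-1}\cong\Z,\text{ and for }\ell(\la)=h-1,\\ x_\la=\pm(\text{weight of }\la)\text{ if $\la$ is critical},\quad x_\la=0\text{ otherwise.}\end{array}
\end{equation}
This gives the necessity in Theorem~\ref{A}. For the sufficiency we show that $X_\kappa$ generates modulo every prime that does not divide the weight of $\kappa$. This is enough because $Q$ is finitely generated.

\subsection{The simply-laced types}

Identify roots with coroots. A positive root $\beta$ has length $h-\mathrm{ht}\,\beta$, and $-\al_i$ has length $h$. We say that $\beta$ \emph{contains} $j$ if $\al_j$ occurs in $\beta$. In that case $\beta\preceq\al_j$. Formula (\ref{chev}) becomes
\begin{equation}\label{chev2}
m_\beta=\sum_{\beta+\al_i\text{ a root}}x_{\beta+\al_i}\qquad(\beta>0,\ \beta\ne\theta).
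\end{equation}

The positive roots orthogonal to $\theta$ are supported on the nodes of $S$ not adjacent to $0$. Let $\Gamma$ be a component of this subdiagram, with highest root $\theta_\Gamma$. Let $J$ consist of $0$ and the support of $\theta-\theta_\Gamma$. In type $D_4$ the three components are permuted by triality, and the other cases are as follows.
\[
\begin{array}{l|l|l|l}
G&\Gamma&J&\text{type of }J\\ \hline
A_n\ (n\ge3)&2,\dots,n-1&0,1,n&D_3\\
D_n&1&0,2,\dots,n&D_n\\
D_n\ (n\ge5)&3,\dots,n&0,1,2,3&D_4\\
E_6&S-\{2\}&0,2,3,4,5&D_5\\
E_7&S-\{1\}&0,1,\dots,5&D_6\\
E_8&S-\{8\}&0,2,\dots,8&D_8
\end{array}
\]
In each case $J$ has type $D_m$, with $0$ the node of the vector representation. Along $J-\{0\}$ the coefficients of $\theta-\theta_\Gamma$ are $2,\dots,2,1,1$. So $Y_J=X_{\theta+\theta_\Gamma}$ is a quadric of dimension $2m-2=h(D_m)$. In types $D$ and $E$, moreover, $M_{\theta_\Gamma}$ is the orbit of $z^\theta$ under the subgroup with diagram $J-\{0\}$. It is a quadric of dimension $2m-4=h(D_{m-1})$.

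\begin{proposition}\label{adjoint}
In types $D$ and $E$, $m_\beta=0$ unless $\beta=-\al_t$ or $\beta$ is a positive root containing $t$. Hence $M_{-\al_t}$ is a generating variety of dimension $h-1$. Its divisor $M_{\al_t}$ generates $Q_e$ for all $e<h-1$.
\end{proposition}

\begin{proof}
A positive root not containing $t$ is reached from some $\theta_\Gamma$ by ascents in $S$. So is $-\al_j$ for $j\ne t$. A positive root of height at least two is built from a root of height two by adding simple roots, and therefore from some $\al_j$ with $j\ne t$. Its negative is then reached from $-\al_j$. Now apply Proposition~\ref{vanish}(b), and recall that $M$ generates.
\end{proof}

Thus in all simply-laced types there is an irreducible generating variety of dimension $h-1$ (in type $A_n$, take $\PP^n$). It follows that $Q_e=0$ for $e\ge h$, and that $Q_{h-1}$ is cyclic, hence infinite cyclic.

\begin{proposition}\label{roots}
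If $\la\ne0$ is not a positive root, then $x_\la=0$. Moreover $x_{\al_i}=\pm a_i$ in $Q_{h-1}\cong\Z$.
\end{proposition}

\begin{proof}
By (\ref{exit}), either $\ell(\la)\ge h$, or $\la\succeq\theta+\beta$ for a positive root $\beta\perp\theta$. In the second case $\theta+\beta\succeq\theta+\theta_\Gamma$ for some $\Gamma$, and Proposition~\ref{vanish}(a) applies.

So $Q_{h-1}$ is generated by the $x_{\al_i}$. For adjacent nodes $i$ and $j$, relation (\ref{pieri}) at $\al_i+\al_j$ reads $a_ix_{\al_j}+a_jx_{\al_i}=0$. Hence $|x_{\al_i}|/a_i$ is independent of $i$. Both the $x_{\al_i}$ and the $a_i$ have greatest common divisor $1$, so this ratio is $1$.
\end{proof}

This proves (\ref{top}). It remains to treat the lower degrees.

\begin{proposition}
If the prime $p$ does not divide $a_i$, then $\tilde H_*X_{\al_i}\to Q/pQ$ is onto.
\end{proposition}

\begin{proof}
Let $e<h-1$, and let $\varphi:Q_e\to\F_p$ vanish on the image. We must show that $\varphi=0$. Call a node $j$ \emph{null} if $\varphi(x_\beta)=0$ for every root $\beta$ of height $h-e$ containing $j$. Thus $i$ is null. We make four observations.

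(1) \emph{If $j$ is null and $a_j=1$, then $\varphi=0$.} Indeed, $Y_{\tilde S-\{j\}}$ generates by (K2). Its cells are indexed by the orbit of $0$ under a group of isometries fixing $\om_j$. A root $\beta$ in this orbit satisfies $|\beta-\om_j|=|\om_j|$, that is, $(\beta,\om_j)=1$. So it contains $j$. The other cells contribute nothing, by Proposition~\ref{roots}.

(2) \emph{If $j$ is null and $p\nmid a_j$, then each neighbor $j'\in S$ of $j$ is null.} Suppose $\beta$ has height $h-e$ and contains $j'$ but not $j$. Then $\gamma=\beta+\al_j$ is a root. By Proposition~\ref{roots}, relation (\ref{pieri}) at $\gamma$ reads $\sum a_ux_{\gamma-\al_u}=0$, summed over the $u$ for which $\gamma-\al_u$ is a root. Each such root with $u\ne j$ contains $j$. Hence $a_j\varphi(x_\beta)=0$.

(3) \emph{In type $E$, if $t$ is null, then $\varphi=0$.} This follows from Proposition~\ref{adjoint} and (\ref{chev2}).

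(4) \emph{In type $E$, let $t=t_1,\dots,t_k$ be the path from $t$ to the branch node. If $t_{q+1}$ is null, so is $t_q$.} Since $h-e\ge2$, a root of height $h-e$ containing $t_q$ but not $t_{q+1}$ has the form $\beta=\al_{t_u}+\dots+\al_{t_q}$ with $u<q$. The root $\beta'=\beta-\al_{t_u}$ does not contain $t$. Hence $0=m_{\beta'}=x_\beta+x_{\beta'+\al_{t_{q+1}}}$, and so $\varphi(x_\beta)=0$.

In types $A$ and $D$, either $a_i=1$ or $p$ divides no $a_j$, so (1) and (2) suffice. In type $E$, call a node \emph{decisive} if $a_j=1$ or if it lies on the path in (4). By (1), (3) and (4), it suffices to find a decisive null node. Every node is decisive or adjacent to a decisive node, except node $1$ of $E_8$. Apart from that case we are done by (2). If $i=1$ in $E_8$, then $a_1=2$, so $p$ is odd. Since $a_3=4$, two applications of (2) reach the branch node.
\end{proof}

\subsection{Types $B$ and $C$}

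\noindent\emph{Type $B_n$, $n\ge3$.} The quadric $X_{2\ep_1}=Y_{\tilde S-\{1\}}$ generates and has dimension $2n-1=h-1$. So $x_{2\ep_1}$ generates $Q_{h-1}\cong\Z$. The elements of $R^+$ have length at most $2n-2$, with equality for $\al_1^\vee,\dots,\al_{n-1}^\vee$.

The positive long roots orthogonal to $\theta=\ep_1+\ep_2$ are $\al_1$ and the $\ep_i\pm\ep_j$ with $3\le i<j$. The first gives $\theta^\vee+\al_1^\vee=2\ep_1$. For the others, $\theta^\vee+\beta^\vee\succeq\ep_1+\ep_2+\ep_3+\ep_4$. This last element indexes the quadric $Y_{\{0,1,2,3\}}$ of dimension $6=h(D_4)$. By (\ref{exit}) and Proposition~\ref{vanish}(a), in length $2n-1$ only $2\ep_1$ and the $-\al_i^\vee$ with $i<n$ can have $x_\la\ne0$. Relation (\ref{pieri}) at $\al_i^\vee$ now gives
\[x_{-\al_1^\vee}+x_{2\ep_1}=0,\qquad 2x_{-\al_i^\vee}=0\quad(1<i<n).\]
This proves (\ref{top}). The proper Schubert subvarieties of the quadric $X_{2\ep_1}$ all lie in $X_{\al_1^\vee}\subset X_{-\al_1^\vee}$. So $X_{-\al_1^\vee}$ generates as well.

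\bigskip\noindent\emph{Type $C_n$, $n\ge2$.} Put $v_0=0$, $v_a=\ep_a$ for $1\le a\le n$, and $v_a=-\ep_{2n+1-a}$ for $n<a<2n$. For $a>b\ge0$ with $a+b\le2n-1$, put $(a,b)=v_a+v_b$. The critical elements are the $(a,b)$ with $a+b=2n-1$.

Here $s_0$ replaces the first coordinate $\la_1$ by $1-\la_1$. For $a+b\le2n-2$, the ascents from $(a,b)$ lead to
\[(a+1,b),\qquad(a,b+1)\ \text{ if }b+1<a,\qquad(a,b)+\ep_1\ \text{ if }b\ge2.\]
In particular $(a,b)$ has length $a+b$. An element of the third kind is $\succeq\ep_1+\ep_2+\ep_3$. This element indexes the Lagrangian Grassmannian $Y_{\{0,1,2\}}$ of dimension $6=h(C_3)$. So by Proposition~\ref{vanish}(a), in lengths up to $2n-1$ only the $(a,b)$ can have $x_\la\neq0$.

All $a_i^\vee$ equal $1$, so (\ref{pieri}) gives $x_{(a+1,b)}=-x_{(a,b+1)}$ for $b+1<a$. Thus for $e\le2n-1$, each $x_{(a,b)}$ with $a+b=e$ generates $Q_e$. With (K5) this proves (\ref{top}). A critical Schubert variety contains some $X_{(a,b)}$ of every lower positive dimension, so it generates.

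\subsection{Types $F_4$ and $G_2$}

\noindent\emph{Type $G_2$.} The variety $M$ generates and has dimension $5$. So $Q_5\cong\Z$ and $Q_e=0$ for $e>5$. There is one element of each length $\le4$, reached by the ascents $s_0,s_2,s_1,s_2$. The last of these has the two ascents $s_0$ and $s_1$, which lead to the two critical elements. Since $a_0^\vee=a_1^\vee=1$, relation (\ref{pieri}) shows that each of them generates $Q_5$. Both claims follow.

\bigskip\noindent\emph{Type $F_4$.} Here $(a_0^\vee,\dots,a_4^\vee)=(1,2,3,2,1)$. The reflection $s_i$ negates $y_i$ and adds $y_i$ to the adjacent labels, except that $s_3$ adds $2y_3$ to $y_2$. We write labels as strings $y_0\dots y_4$, with bars for minus signs. The elements of lengths $1,2,3,4$ are $\bar11000$, $0\bar1100$, $00\bar110$, $001\bar11$. The next ones are:
\[
\begin{array}{r|ccccc}
&a&b&c&d&e\\ \hline
5&01\bar101&0010\bar1\\
6&1\bar1001&01\bar11\bar1\\
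7&\bar10001&1\bar101\bar1&011\bar10\\
8&\bar1001\bar1&1\bar12\bar10&02\bar100\\
9&\bar102\bar10&11\bar210&2\bar2100\\
10&\bar12\bar210&2\bar1\bar110&110\bar11&\bar20100\\
11&1\bar2010&\bar120\bar11&\bar21\bar110&2\bar11\bar11&1100\bar1
\end{array}
\]
The critical elements are $11a$, $11b$ and $11e$. The relations (\ref{pieri}) at lengths $4$, $6$ and $10$ are
\begin{gather*}
3x_{5a}+x_{5b}=0,\qquad x_{7a}+x_{7b}=0,\qquad2x_{7b}+2x_{7c}=0,\\
2x_{11a}+2x_{11b}=0,\quad x_{11c}+2x_{11d}=0,\quad x_{11b}+2x_{11d}+x_{11e}=0,\quad3x_{11c}=0.
\end{gather*}
By (K5), $Q_e$ is $\Z,\Z/2,\Z/3,\Z,\Z,\Z$ for $e=1,2,3,5,7,11$, and is zero otherwise. The second line of relations gives (\ref{top}). The first line shows that $x_{5a}$ generates $Q_5$, and that each of $x_{7a},x_{7b},x_{7c}$ generates $Q_7$. Both elements of length $6$ are $\succeq5a$. So every Schubert variety of dimension at least $7$ generates $Q_e$ for $e<11$. This completes the proof of Theorem~\ref{A}.

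\bigskip\noindent\emph{Remark:} A critical element of weight $1$ exists in every type but $E_8$. In type $E_8$, therefore, no Schubert variety of dimension $29$ generates. The $30$-dimensional variety $X_{-\al_8}$ does generate, since it contains $M_{-\al_8}$. This proves the second assertion of Theorem~\ref{B}.

\section{The geometric generating varieties}

\subsection{Proof of Theorem \ref{C}}

(a) Sufficiency follows from (K1). Conversely, the product of two copies of $X_\la$ contains the point $z^{2\la}$. If this product is a Schubert variety of dimension $2\ell(\la)$, then $\ell(2\la)\le2\ell(\la)$. By (\ref{length}), no positive root is then positive on $\la$.

(b) Assume (iii). The proof of (K1) in \cite{lm} uses only the Iwasawa decomposition, the $P$-stability of $X_\mu$, and reduced words. It therefore applies in $\LG^{ad}$, and shows that $H_*X_\mu^n$ maps onto $H_*X_{n\mu}$. On homology, $\sigma$ acts as multiplication by the class of a point. So the image of $H_*X_\la^n$ is the homology of the Schubert variety $\sigma^nX_{n\mu}$. This proves (i).

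Since $H_*\LG$ is a domain, (i) implies (ii): look at the top degree.

Now assume (ii). Index the Schubert classes $\xi_\Delta$ by the dominant alcoves $\Delta=w^{-1}\Delta_0$, where $w$ runs over the minimal coset representatives and $\Delta_0$ is the fundamental alcove. By (K1),
\[\xi_\Delta\,\xi_{\Delta_0+\eta}=\xi_{\Delta+\eta}\qquad\text{for dominant }\eta\in\coroot.\]
Put $\xi=[X_\la]=\xi_{\Delta}$. There are finitely many alcoves modulo $\coroot$. So there are exponents $m<n$ and dominant $\eta,\eta'\in\coroot$ such that $\xi^m\xi_{\Delta_0+\eta}$ and $\xi^n\xi_{\Delta_0+\eta'}$ are proportional. Cancelling $\xi^m$, we find a nonnegative combination $y$ of Schubert classes such that $\xi y$ is a positive multiple of $\xi_{\Delta_0+\eta}$.

The next step is the positivity argument used for Seidel classes in \cite[\S3.3]{bp}. For any Schubert class $\zeta$, the product $y\xi\zeta$ is a multiple of one Schubert class. By (K4), $y\zeta'$ is a multiple of that same class for every Schubert class $\zeta'$ occurring in $\xi\zeta$. Multiplication by $y$ is injective, so only one $\zeta'$ occurs. Thus multiplication by $\xi$ takes Schubert classes to positive multiples of Schubert classes, and takes distinct ones to distinct ones.

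Say that $\Delta'$ is \emph{above} $\Delta$ if $\lfloor\al(\Delta')\rfloor\ge\lfloor\al(\Delta)\rfloor$ for all $\al>0$. This is the order $\preceq$. Let $n_k$ be the number of dominant alcoves of length $k$. By (K3), the terms of $[X_{\theta^\vee}]^k\xi$ are exactly the alcoves above $\Delta$ of length $\ell(\Delta)+k$. By the previous paragraph, there are $n_k$ of them.

Write $\Delta=\Delta_1+\eta_1$, where $\eta_1$ is a dominant coweight and $\Delta_1$ lies in the box $0<\al_i<1$. Translating by $-\eta_1$, we see that there are also exactly $n_k$ alcoves above $\Delta_1$ of length $\ell(\Delta_1)+k$. Suppose $\Delta_1\ne\Delta_0$, so that $r\ge2$. Then at least $n_L$ dominant alcoves of length $\le L$ fail to be above $\Delta_1$. Each of these satisfies $\al<h$ for some nonsimple positive root $\al$, and this bounds two of the coordinates $\al_i$. The other coordinates are at most $L+1$. Hence $n_L=O(L^{r-2})$. This is impossible, because $\sum_{k\le L}n_k$ grows like $L^r$.

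So $w^{-1}\Delta_0=\Delta_0+\eta_1$, where $w$ represents $\la$. Thus $w=\sigma z^{-\eta_1}$ with $\sigma$ stabilizing $\Delta_0$, which is (iii). \qed

\subsection{The bundles $E_{\sigma,\la}$}

For antidominant $\la$, let $E_{\sigma,\la}$ be the restriction to $X_\sigma$ of the bundle $\tilde G_\C\times_PX_\la\to\LG$. Littig and Mitchell show that it is a projective variety homeomorphic to $X_\sigma\times X_\la$, and that the action map $\phi:E_{\sigma,\la}\to X_{\sigma\la}$ is birational. They conjecture the following. From now on, $c$ is the ample generator of $H^2\LG$.

\begin{proposition}\label{product}
If $X_\sigma$ and $X_\la$ have positive dimension, then $E_{\sigma,\la}$ is not a product of two varieties of positive dimension.
\end{proposition}

\begin{proof}
Suppose that it is, and let $A_1,A_2$ be the pullbacks of ample classes on the two factors. Since $H^2E_{\sigma,\la}$ has rank two, $\phi^*c=u_1A_1+u_2A_2$ with $u_i\in\Q$. Restriction to curves in the factors gives $u_i\ge0$. The top power of $\phi^*c$ is positive because $\phi$ is birational, so both $u_i$ are positive. Hence $\phi$ contracts no curve. But the fiber of $\phi$ over the basepoint is
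\[\{gP\in X_\sigma:g^{-1}P\in X_\la\}=X_\sigma\cap X_{-w_0\la},\]
which contains the line $X_{\theta^\vee}$.
\end{proof}

\section{Smooth generating varieties}

We now prove the first assertion of Theorem~\ref{B}. Put $d=h-1$. In types $A_n$, $B_n$, $C_2$ and $G_2$, one of Bott's varieties already has dimension $d$.

In type $C_3$, let $X$ be a smooth hyperplane section of the six-dimensional variety $Y=Y_{\{0,1,2\}}$. By the Lefschetz theorem, $X$ generates $Q_1$. The image of $H_*X$ also contains $c\cap H_*Y$. By the Chevalley formula,
\[c\cap[Y]=[X_{(3,2)}],\qquad c\cap[X_{(3,1)}]=[X_{(3,0)}]+2[X_{(2,1)}].\]
These classes generate $Q_5$ and $Q_3$, by \S4.2. So $X$ generates.

For the rest of the section, $G$ has type $C$, $D$, $E$ or $F$, and $r\ge4$. The flag variety $N=G_\C/B=G/T$ then has dimension $\nu=rh/2>2d$. Put $\rho^\vee=\sum\om_i$. The map $b=b_{\rho^\vee}:N\to\LG$ is a closed embedding, since it is a translate of a regular Levi orbit in $\LG^{ad}$. We will construct the generating variety inside $N$.

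\subsection{The flag variety}

We have $b_{\la+\mu}=(z^\mu b_\la z^{-\mu})\cdot b_\mu$, and loop groups are homotopy commutative. Hence the map $\beta_\la:\tilde H_*N\to Q$ induced by $b_\la$ is additive in $\la$. Also, the composite of $b_\la$ with right multiplication by $w\in W$ is a translate of $b_{w\la}$, and so is homotopic to it.

\begin{lemma}\label{start}
There is a Schubert variety $N'\subset N$ of dimension $d$ whose homology maps onto $Q$. For each $e<d$, there is a Schubert variety $N'_e\subset N$ of dimension $d-1$ whose rational homology maps onto $Q_e\otimes\Q$.
\end{lemma}

\begin{proof}
We first find such varieties in the partial flag variety $G_\C/P_j$ embedded by $b_{\om_j}$, for a suitable $j$. In types $D$ and $E$, take $j=t$ and use $M_{-\al_t}$ and $M_{\al_t}$ (Proposition~\ref{adjoint}). In type $C_n$, take $j=n$ and the critical variety $X_{\ep_{n-1}+\ep_n}\subset Y_{\tilde S-\{n\}}$.

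In type $F_4$, take $j=1$ and $M_\gamma$, where $\gamma=s_1(11e)=-\sum\al_i^\vee$. The only elements of $\pm R^+$ of length $11$ are $11d$ and $11e$, and $x_{11d}=0$. So (\ref{chev}) gives $m_\gamma=x_{11e}$. It also gives $m_{8c}=x_{7c}$ and $m_{6a}=x_{5a}$, and $m_2=x_1$, $m_3=x_2$, $m_4=2x_3$, where a numeral denotes the unique element of that length. These classes generate $Q$. The elements $2,3,4,6a,8c$ are all $\preceq\gamma$, so $M_\gamma$ generates.

In types $C$ and $F$, each $Q_e$ has rank at most one. So for $e<d$, any Schubert divisor of the generating variety that contains a suitable $e$-cell will serve.

Now let $w\ne1$ be a minimal coset representative for $P_j$. The Schubert variety $N_w\subset N$ maps birationally to its image in $G_\C/P_j$. For $i\ne j$, its image in $G_\C/P_i$ has smaller dimension, so $\beta_{\om_i}[N_w]=0$. Hence $\beta_{\rho^\vee}[N_w]=\beta_{\om_j}[N_w]$, and the varieties just found lift to $N$.
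\end{proof}

Let $\psi\in H^{2d}\LG$ be the class given by $H_{2d}\LG\to Q_d\cong\Z$.

\begin{lemma}\label{sign}
The form $\int_Nb^*\psi\cdot\mu_1\cdots\mu_{\nu-d}$ takes both signs as the $\mu_i$ range over the real ample cone of $N$.
\end{lemma}

\begin{proof}
The classes $b_\la^*\psi$ and $b_\la^*c$ are linear in $\la$. So $\la\mapsto\int_Nb_\la^*(\psi c^{\nu-d})$ is a polynomial of degree $\nu-d+1<\nu$. It is anti-invariant under $W$, because right multiplication by $w$ has degree $\det w$. It is therefore divisible by the product of the $\nu$ positive roots, and so it is zero. Thus our form vanishes when every $\mu_i$ is the ample class $b^*c$.

The form is not identically zero, since $b^*\psi\ne0$ and $H^*(N;\R)$ is generated by $H^2$. A nonzero multilinear function is harmonic, so it changes sign near each of its zeros.
\end{proof}

\subsection{Complete intersections}

Repeat a reduced word for $w_0$ a total of $d+1$ times, and let $Z'$ be the corresponding Bott--Samelson variety. Put $Z=Z'\times\PP^1\times\PP^1$, with its natural map $f:Z\to N$, and put $k=\dim Z-d$. The ring $H^*Z$ is torsion-free and is generated by $V=H^2Z=\mathrm{Pic}\,Z$. Each subword gives a Bott--Samelson subvariety of $Z'$ that is a transverse intersection of divisors. Each Schubert variety of $N$ is resolved by such a subvariety, and the resolution is onto in homology.

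\begin{lemma}\label{embed}
Let $D_1,\dots,D_k\in V$ be very ample. A general complete intersection $X$ of divisors in these classes is smooth and connected of dimension $d$, and $f$ embeds it in $N$.
\end{lemma}

\begin{proof}
A point of $Z'$ is a gallery of flags, divided into $d+1$ blocks, and $f$ records the last flag. Let $U_j$ be the open set where the two ends of the $j$th block are opposite. Such a block is determined by its ends. So $U_j$ is open in $Z_1\times(G_\C\times_BZ_2)$, where $Z_1$ and $Z_2$ are the Bott--Samelson varieties of the earlier and the later blocks. On $U_j$ the map $f$ is the projection to $G_\C\times_BZ_2$, followed by a $G_\C$-equivariant map to $N$. It is therefore smooth. The complement of $\bigcup U_j$ has codimension $d+1$, so a general $X$ lies in the open set $U\subset Z$ where $f$ is smooth.

The rest is the standard general position argument \cite[\S2]{kv}. The length-two subschemes of $U$ lying in a fiber of $f$ form a family of dimension $2(k+d)-\nu<2k$. Each imposes two conditions on each of the $k$ linear systems, so a general $X$ contains none of them. Smoothness and connectedness follow from Bertini's theorem.
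\end{proof}

For a field $F$ and $\bD=(D_1,\dots,D_k)\in V_F^k$, consider the map
\[\Phi_\bD:H^*(Z;F)\to Q\otimes F,\qquad u\mapsto b_*f_*(uD_1\cdots D_k\cap[Z]),\]
where the component in $H_0$ is discarded. Call $\bD$ \emph{good} if $\Phi_\bD$ is onto. If $\bD\in V^k$ is very ample and is good modulo every prime, then the variety $X$ of Lemma~\ref{embed} generates. So it suffices to find such a $\bD$.

The tuples that are not good are the zeros of an ideal $\mathfrak b$ in the ring of integer polynomials on $V^k$, namely the Fitting ideal of the cokernel of $\Phi$. There is a tuple $\mathbf E\in V^k$, not ample, that is good modulo every prime: take divisors cutting out a resolution of $N'$ times a point.

The component of $\Phi_\bD$ in degree $d$ is given by the symmetric multilinear form
\[\Lambda(\bD)=\int_Zf^*b^*\psi\cdot D_1\cdots D_k.\]
We write $\bD=(\bD',D)$ with $\bD'\in V^{k-1}$.

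\begin{lemma}\label{codim}
The following closed sets have codimension at least two:

a) for each $e<d$, the set $\mathcal B_e\subset V_\C^k$ where $\Phi_\bD$ is not onto in degree $e$;

b) the set of $\bD'\in V_\C^{k-1}$ with $\Lambda(\bD',\cdot)=0$.
\end{lemma}

\begin{proof}
Each set is stable under scaling and permuting the entries. Suppose one of them has codimension at most one. Then it is the whole space, or its hypersurface components are cut out by a multihomogeneous polynomial of positive degree in every entry. In either case, if we fix all entries but the last, it contains a point whose last entry is a nonzero vector in any prescribed plane of $V_\C$.

Take the plane $H^2(\PP^1\times\PP^1;\C)$. Choose the other entries to cut out $Z_0\times\PP^1\times\PP^1$, where $Z_0$ resolves $N'_e$ in case (a) and $N'$ in case (b). Every nonzero class in the plane divides the point class of $\PP^1\times\PP^1$. Also, $H^*Z\to H^*Z_0$ is onto. So by Lemma~\ref{start}, the resulting tuple never lies in our set. This is a contradiction.
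\end{proof}

\begin{lemma}\label{cone}
There is a nonempty open cone $C'$ of ample tuples $\bD'\in V_\R^{k-1}$ such that, for each $\bD'\in C'$:

a) the kernel of $\Lambda(\bD',\cdot)$ meets the ample cone;

b) for each $e<d$, the set $\{D:(\bD',D)\in\mathcal B_e\}$ has codimension at least two in $V_\C$.
\end{lemma}

\begin{proof}
Let $A$ be ample on $Z$. Then $\Lambda(A,\dots,A,f^*\mu_1,\dots,f^*\mu_{\nu-d})$ is a positive multiple of the form in Lemma~\ref{sign}. So $\Lambda$ takes both signs on nef tuples, and hence on ample tuples. Choose two general ample tuples giving opposite signs, and pass from one to the other by changing one entry at a time. By symmetry we obtain an ample $\bD'$ such that $\Lambda(\bD',\cdot)$ takes both signs on the ample cone. This condition on $\bD'$ defines an open cone, and it implies (a). By Lemma~\ref{codim}(a), condition (b) holds outside a proper Zariski closed cone, which we remove.
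\end{proof}

\subsection{The choice of divisors}

We need an elementary case of Ekedahl's sieve \cite{ek}.

\begin{lemma}\label{sieve}
Let $\mathfrak a\subset\Z[t_1,\dots,t_m]$ be an ideal whose complex zero set has codimension at least two. For each prime $p$, suppose given a point $u_p\in\F_p^m$ that is not a zero of $\mathfrak a$. Let $C\subset\R^m$ be a nonempty open cone and $\Sigma$ a finite set of primes. Then there are $x\in\Z^m$, $a\in C\cap\Z^m$ and arbitrarily large integers $s$ such that $x+sa$ is not a zero of $\mathfrak a$ modulo any prime, and $x+sa\equiv u_p\pmod p$ for $p\in\Sigma$.
\end{lemma}

\begin{proof}
Choose $0\ne g\in\mathfrak a$, and choose $a\in C\cap\Z^m$ at which the leading form of $g$ has a nonzero value. Add to $\Sigma$ the primes dividing that value and the primes $\le\deg g$. The points $x\in\Z^m$ congruent to $u_p$ for all $p\in\Sigma$ are Zariski dense. By the codimension hypothesis, we can choose one such that the line $x+\C a$ misses the zero set. The restriction of $\mathfrak a$ to this line then contains a nonzero integer $n_0$, by the Nullstellensatz. Primes not dividing $n_0$ need no attention.

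For $p\in\Sigma$, require $s\equiv0\pmod p$. For any other prime $p$ dividing $n_0$, the polynomial $g(x+sa)$ is nonzero modulo $p$ and has degree less than $p$. Require $s$ to be a non-root modulo $p$. These finitely many congruences have arbitrarily large solutions.
\end{proof}

We apply the lemma twice, first to choose $\bD'$ and then to choose $D$.

Choose generators of $\mathfrak b$, of degree at most $\delta$ say. Regard them as polynomials in the last entry $D$, and let $\mathfrak b'$ be the ideal generated by their coefficients. A complex zero $\bD'$ of $\mathfrak b'$ has no good extension $(\bD',D)$. Since $V_\C$ is irreducible, either $\{\bD'\}\times V_\C\subset\mathcal B_e$ for some $e<d$, or $\Lambda(\bD',\cdot)=0$. By Lemma~\ref{codim}, the complex zero set of $\mathfrak b'$ has codimension at least two. Writing $\mathbf E=(\mathbf E',E)$, we see that $\mathbf E'$ is not a zero of $\mathfrak b'$ modulo any prime.

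Lemma~\ref{sieve} now gives an integral tuple $\bD'=x+sa$ that is not a zero of $\mathfrak b'$ modulo any prime, and is congruent to $\mathbf E'$ modulo the primes $p\le\delta$. Taking $a\in C'$ and $s$ large, we may assume that $\bD'$ lies in $C'$ and has very ample entries. For every prime $p$ there is then a $D_p\in V/pV$ such that $(\bD',D_p)$ is good. For $p\le\delta$, take $D_p=E$. For $p>\delta$, use the fact that a nonzero polynomial of degree less than $p$ over $\F_p$ takes a nonzero value.

In particular, $\Lambda'=\Lambda(\bD',\cdot):V\to\Z$ is nonzero modulo every prime, so it is onto. Rescale each $D_p$ so that $\Lambda'(D_p)=1$. We now work on the affine lattice $\{\Lambda'=1\}$, with the restriction of $\mathfrak b$. On this hyperplane $\Phi$ is always onto in degree $d$. So the complex zero set of $\mathfrak b$ is the intersection of the hyperplane with the cones of Lemma~\ref{cone}(b), and it has codimension at least two. By Lemma~\ref{cone}(a), the ample classes in $\ker\Lambda'$ form a nonempty open cone of directions.

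Lemma~\ref{sieve} therefore gives $D=x+sa$, with $a$ ample and $s$ large, such that $(\bD',D)$ is good modulo every prime. For large $s$ the class $D$ is very ample. By Lemma~\ref{embed}, a general complete intersection of type $(\bD',D)$ embeds in $\LG$ as a smooth connected generating variety of dimension $h-1$. This completes the proof of Theorem~\ref{B}. \qed

\end{document}
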